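\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\FM}{FM}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The frog model with death in increasing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves, Machado and Popov asked whether the critical parameter of the frog model with death on $\Z^d$ decreases with $d$. Assuming that the number of frogs per site has finite moments, we prove that it strictly decreases in all sufficiently high dimensions, and in every dimension when the density of frogs is low. The proof goes through an asymptotic expansion of the critical parameter to all orders in $1/d$. With one frog per site it begins $1/2+5/(32d)$. The expansion comes from a recursion that restarts the model when a frog jumps along an unused axis, combined with moment estimates for subprocesses in which frogs are removed early.
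\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{frog model with death} on $\Z^d$. At time $0$ one frog is awake at the origin, and every other site holds an independent $\eta$-distributed number of sleeping frogs. At each time step, each awake frog dies with probability $1-p$ and otherwise jumps to a uniformly chosen neighbor. The frogs at a site wake up when the site is first visited. We write $\FM(d,p)$ for this process and set $\mu=E\eta$. The process \emph{survives} if some frog is awake at all times. Survival becomes more likely as $p$ increases, and we let
\[
p_c(d)=\inf\{p\colon \FM(d,p)\text{ survives with positive probability}\}.
\]
Starting with $\eta$ awake frogs at the origin gives the same value.

The phase transition was first investigated by Alves, Machado and Popov \cite{AMP}. They proved that $p_c(1)=1$ if $E\log(\eta\vee1)<\infty$, that $p_c(d)<1$ if $d\ge2$ and $\mu>0$, and that $p_c(d)\to1/(1+\mu)$ as $d\to\infty$. They then asked whether $p_c(d+1)\le p_c(d)$, and whether the inequality is strict. For percolation the weak inequality is immediate, since $\Z^d$ is a subgraph of $\Z^{d+1}$. Frogs, however, leave the subgraph, and Fontes, Machado and Sarkar showed that enlarging a graph can raise the critical parameter \cite{FMS}.

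Much of the later work is on regular trees, where there is a sequence of increasingly accurate bounds \cite{LMP,GR,LU,GP}. These depend on the absence of cycles. Recent papers on frogs with a fixed lifespan treat general transitive graphs, but one graph at a time \cite{ARHS,MK}. D\"obler et al.\ conjecture a similar monotonicity in $d$ for the frog model with drift \cite{DGHPW}. We know of no earlier result that compares $p_c(d)$ with $p_c(d+1)$ for any $d\ge2$.

Fix numbers $B_2,B_3,\dots$, and call $\eta$ \emph{admissible} if $0<\mu<\infty$ and
\[
E\eta^j\le B_j\mu\qquad\text{for all }j\ge2 .
\]
Every nonzero law with all moments finite is admissible for some choice of $(B_j)$. One choice covers all Bernoulli laws and all Poisson laws of mean at most $1$. From now on $\eta$ is admissible. Note that this forces $\mu\le B_2$. Our main result is the following.

\begin{thm}\label{thm:main}
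There is a constant $D$, depending only on $(B_j)$, such that
\[
p_c(d+1)<p_c(d)\qquad\text{whenever } d\ge D \text{ or } \mu\le 1/D .
\]
\end{thm}

\begin{proof}
Proposition \ref{prop:high} gives the inequality when $d\ge d_0$ and $\mu\ge d^{-801}$. Proposition \ref{prop:low} gives it when $\mu\le c\,d^{-800}$. Together they cover every $\mu$ once $d\ge\max(d_0,1/c)$. The second covers all remaining $d$ once $\mu$ is small.
\end{proof}

So, for sparse Bernoulli or Poisson frogs, the answer to the question is yes in all dimensions. For a fixed law such as $\eta\equiv1$, we leave finitely many dimensions undecided. The constant $D$ is very large and we have not computed it. We say nothing about laws with heavy tails.

The limit found in \cite{AMP} is of little help here. Consecutive critical values turn out to differ by order $d^{-2}$, so $p_c(d)$ must be located with error $o(d^{-2})$. We locate it to every order.

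\begin{prop}\label{prop:high}
There are numbers $a_0,a_1,\dots$, depending on $\eta$, such that for all $k,d\ge1$
\[
\Big|\,p_c(d)-\sum_{j<k}a_jd^{-j}\Big|\le C_kd^{-k},\qquad |a_k|\le C_k\mu ,
\]
where $C_k$ depends only on $k$ and $(B_j)$. The first two are
\[
a_0=\frac1{1+\mu},\qquad a_1=\frac{\mu}{2(1+\mu)^2}\Big(1+\frac{E[\eta(\eta+1)]}{2(1+\mu)^2}\Big).
\]
Moreover, there is $d_0$, depending only on $(B_j)$, such that $p_c(d+1)<p_c(d)$ whenever $d\ge d_0$ and $\mu\ge d^{-801}$.
\end{prop}

\noindent With one frog per site this reads $p_c(d)=\frac12+\frac5{32d}+a_2d^{-2}+\cdots$. Expansions in $1/d$ for bond percolation were obtained with the lace expansion by Hara and Slade \cite{HS} and, to all orders, by van der Hofstad and Slade \cite{vdHS}. We need no infrared bound, because we only follow the process for a number of steps that is polynomial in $d$.

At low density the dimension enters through the probability $\gamma_d$ that simple random walk on $\Z^d$ never returns to its starting point. What matters for us is that the error below is uniform in $d$.

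\begin{prop}\label{prop:low}
There are $C,c>0$, depending only on $(B_j)$, such that
\[
|1-p_c(d)-\mu\gamma_d|\le C\mu^{401/400}\qquad\text{for all }d\ge3,
\]
and such that $p_c(d+1)<p_c(d)$ whenever $d\ge1$ and $\mu\le c\,d^{-800}$.
\end{prop}

\noindent This is a mean-field limit in the spirit of Penrose's theorem on spread-out percolation \cite{Penrose}.

Our approach has parallels with that of Beckman, Frank, Jiang, Junge and Tang \cite{BFJJT}, who faced the same obstacle for frogs with drift on trees of different degrees. They remove frogs until what is left has a recursive structure, compare the recursive processes instead of the original ones, and finish with first and second moments. They also relate different degrees by gathering directions into groups. On a tree the recursion is exact, since one edge separates a subtree from everything else. Our substitute in $\Z^d$ is a jump along an axis that no closely related frog uses. After such a jump the model restarts, up to an error that can be made smaller than any power of $1/d$.

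To state this, let $N_n$ be the number of frogs awake at time $n$, and put
\[
T_n=N_0+\dots+N_n,\qquad \chi_n=EN_n,\qquad \tau_n=ET_n,\qquad p_0=\frac1{2(1+B_2)} .
\]

\begin{prop}\label{prop:rec}
Let $L\ge2$ be even, and set $K=L^2$ and $\lambda=\chi_{K+1}/\chi_K$. There is $C$, depending only on $L$ and $(B_j)$, such that for all $d\ge1$, $p\in[p_0,1]$ and $n\ge K$,
\[
|\chi_{n+1}-\lambda\chi_n|\le Cd^{-L/2}\tau_n^3 .
\]
\end{prop}

\noindent The ratio $\lambda$ involves only boundedly many steps, so it depends on the dimension in a smooth way through $1/d$. This is what allows us to compare $d$ with $d+1$. Approximation by a model with finite memory goes back to Kesten's work on self-avoiding walks \cite{Kesten}, and the identity \eqref{eq:J} below is a simple relative of the lace expansion of Brydges and Spencer \cite{BS}.

Throughout, $C$ and $c$ are positive constants that may change from line to line. They and the $O(\cdot)$ terms may depend on $(B_j)$ and on the integers $k$ and $L$ when these are present. They never depend on $d$, $p$, $n$ or the admissible law $\eta$.

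\section{The restarted frog model}

We construct $\FM(d,p)$ by pruning a branching random walk, which we call the \emph{free tree}. Generation $0$ is one particle at the origin. Each particle independently has no children with probability $1-p$. Otherwise it \emph{jumps} to a uniformly chosen neighboring site and has $1+\eta$ children there. The first child \emph{continues} its parent, and the others are \emph{new}. Each generation is ordered lexicographically. For fixed $n$, every moment of the number of particles in the first $n$ generations is bounded in terms of $(B_j)$.

To prune the tree, declare the root \emph{retained} and the origin \emph{visited}. Then go through the retained particles, generation by generation and in order. If such a particle jumps, its continuing child is retained. If it lands on a site not yet visited, the jump is called \emph{fresh}, the new children are retained too, and the site becomes visited. The retained particles of generation $n$ are the frogs awake at time $n$ in $\FM(d,p)$.

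The same procedure can be applied to the subtree of any particle $u$, with the site of $u$ as the only initially visited site. We call the result the \emph{frog model restarted at $u$}. For a descendant $v$ of $u$, let $I(u,v)$ be the indicator that $v$ is retained in it.

The first lemma contains a criterion for extinction and a tree-graph inequality of the kind introduced by Aizenman and Newman \cite{AN}.

\begin{lemma}\label{lem:moments}
If $\chi_s<1$ for some $s$, then $\FM(d,p)$ almost surely dies out. Also, $ET_n^2\le C\tau_n^3$ for all $n$.
\end{lemma}

\begin{proof}
Condition on the process up to time $s$. The \emph{family} of a frog awake at time $s$ consists of its retained descendants, itself included. Give each such frog its own independent copy of $\FM(d,p)$, in which it is the initial frog and in which all lifetimes and paths are sampled in advance. When a family is the first to visit a site, take the frogs at that site, with their lifetimes and paths, from the copy belonging to that family. This data has not been looked at before, so the resulting process has the correct law.

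By induction, each frog woken by a family is also woken in its copy, and no later. Hence the numbers of particles that the families have in generations $s,\dots,s+n$ are jointly dominated by independent copies of $T_n$.

It follows that $\tau_n\le\tau_{s+n}\le\tau_{s-1}+\chi_s\tau_n$. If $\chi_s<1$, then $\tau_n$ is bounded, and the process dies out.

Next, $T_n^2$ counts ordered pairs of retained particles in generations at most $n$. The expected number of pairs in which one particle equals or descends from the other is at most $2\tau_n^2$. Any other pair descends from two distinct retained children of a retained particle. The expected number of ordered pairs of such children is at most $E[\eta(\eta+1)]\tau_n$. By the domination, each contributes at most $\tau_n^2$ in conditional expectation. Since $\tau_n\ge1$, the second claim follows.
\end{proof}

We also need some random walk estimates that are uniform in the dimension. Let $(S_j)$ be simple random walk on $\Z^d$, and let $h_j=\max_xP(S_j=x)$. For $d\ge3$, put $g=\lfloor d/2\rfloor$ and define $\phi\colon\Z^d\to\Z^2$ by
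\[
\phi(x)=(x_1+\dots+x_g,\ x_{g+1}+\dots+x_{2g}).
\]

\begin{lemma}\label{lem:walk}
\begin{enumerate}[(i)]
\item If $L$ is even and $j\ge L$, then $h_j\le Cd^{-L/2}$.
\item If $d\ge3$ and $j\ge1$, then $h_j\le Cj^{-3/2}$.
\item There are absolute constants $R_0,c_0>0$ such that, for all $d\ge3$ and integers $R\ge R_0$, the point $\phi(S_{R^2})$ lies in any given integer translate of $[0,R)^2$ inside $[-2R,2R]^2$ with probability at least $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $h_j$ is nonincreasing, and $h_L=P(S_L=0)$ by the Cauchy--Schwarz inequality. To return to $0$, the $L$ steps must split into opposite pairs. This gives (i).

For (ii), split the coordinates into three groups of size at least $d/5$ and add within each group. The image of $S$ is a walk on $\Z^3$ with characteristic function $\sum_i\beta_i\cos\xi_i$, where $\beta_i\ge1/5$ and $\sum_i\beta_i=1$. Fourier inversion gives the bound.

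Finally, $\phi(S)$ is simple random walk on $\Z^2$ with holding probability at most $1/3$. The central limit theorem holds uniformly over such walks, which gives (iii).
\end{proof}

\section{Proof of Proposition \ref{prop:rec}}

Let $v$ be a particle in generation $n$ of the free tree, with ancestors $v_0,\dots,v_n=v$. For $s\le t$ abbreviate $I(s,t)=I(v_s,v_t)$. Define $J(s)=J_v(s)$ for $s=n-1,\dots,0$ by
\begin{equation}\label{eq:J}
I(s,n)=\sum_{t=s}^{n-1}I(s,t)J(t).
\end{equation}
Since $I(s,s)=1$, this determines $J(s)$. By induction, $|J(s)|\le2^{n-1-s}$, and $J(s)$ depends only on the subtree of $v_s$ and the place of $v$ in it. Set
\[
w_\ell=E\sum_{|v|=\ell}J_v(0),
\]
where $|v|$ is the generation of $v$. The indicator $I(0,t)$ is determined by generations $0,\dots,t$, while the subtrees rooted in generation $t$ are independent copies of the free tree. Therefore
\begin{equation}\label{eq:factor}
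E\sum_{|v|=n}I(0,t)J_v(t)=\chi_t\,w_{n-t}.
\end{equation}

We will repeatedly use the following fact. Among $N$ independent uniform axes, the probability that at least $j$ repeat an earlier one is at most $(N^2/d)^j$. If no axis is repeated in the first $\ell$ generations, then all the indicators equal $1$, and $J_v(0)=0$ for $|v|=\ell\ge2$. Thus
\begin{equation}\label{eq:w}
w_1=\chi_1=p(1+\mu),\qquad |w_\ell|\le C/d\quad\text{for }2\le\ell\le L .
\end{equation}

\begin{lemma}\label{lem:rec}
For $n\ge2L$, the quantity $\Delta_n=\chi_n-\sum_{\ell=1}^Lw_\ell\chi_{n-\ell}$ satisfies $|\Delta_n|\le Cd^{-L/2}\tau_{n-2L}^3$.
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, we have $\Delta_n=E\sum_{|v|=n}\Delta(v)$, where
\[
\Delta(v)=I(0,n)-\sum_{t=n-L}^{n-1}I(0,t)J(t).
\]
Put $m=n-2L$. Then $|\Delta(v)|\le2^L$, and $\Delta(v)=0$ unless $u=v_m$ is retained. Suppose that $u$ is retained.

Call $s\in\{n-L,\dots,n-1\}$ a \emph{cut} for $v$ if
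\begin{equation}\label{eq:cut}
I(r,t)=I(r,s)I(s,t)\qquad\text{for all }r\in\{0\}\cup\{n-L,\dots,s\}\text{ and }s\le t\le n .
\end{equation}
If $s$ is a cut, then multiplying \eqref{eq:J} by $I(r,s)$ gives
\[
I(r,n)=\sum_{t=s}^{n-1}I(r,t)J(t)
\]
for each such $r$. Comparing this with \eqref{eq:J} for $r=s-1,\dots,n-L$ in turn shows that $J(s-1)=\dots=J(n-L)=0$. The case $r=0$ then says that $\Delta(v)=0$. So it suffices to show that cuts are likely.

Let the \emph{window} of $u$ be its subtree in the free tree, up to generation $n$. Let $\mathcal O$ consist of the sites visited by $\FM(d,p)$ up to time $m$, together with all sites occupied up to generation $n$ by the free subtrees of the other retained particles of generation $m$. We claim that $s$ is a cut if
\begin{enumerate}[(a)]
\item the jump of $v_s$ is along an axis used by no other jump of the window, and
\item no particle of the window in a generation after $n-L$ lies in $\mathcal O$.
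\end{enumerate}

Call the jump of $v_s$, and the jumps of its descendants in the window, \emph{upper}. By (a), the upper jumps land on sites whose coordinate along that axis differs from that of $u$. All other jumps of the window preserve this coordinate. By (b), the upper jumps also avoid $\mathcal O$. So, in the model restarted at $v_r$ for any $r$ in \eqref{eq:cut}, only another upper jump can prevent an upper jump from being fresh. The same is true in the model restarted at $v_s$. Hence, if $v_s$ is retained in the first of these models, the two retain the same descendants of $v_s$. If it is not retained, both sides of \eqref{eq:cut} vanish. This proves the claim.

Now condition on generations $0,\dots,m$, on $\mathcal O$, and on the shape of the window. Let $W$ be the number of particles in the window. Its jumps are still independent and uniform. If (a) fails for all $L$ values of $s$, then at least $L/2$ jumps of the window repeat an earlier axis. This has probability at most $(W^2/d)^{L/2}$. Each particle in (b) is more than $L$ jumps from $u$, so by Lemma \ref{lem:walk}(i) condition (b) fails with probability at most $CW|\mathcal O|d^{-L/2}$.

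There are at most $W$ choices of $v$ for each $u$. Given generations $0,\dots,m$, the variable $W$ has bounded moments and is independent of $\mathcal O$, and the mean of $|\mathcal O|$ is at most $CT_m$. Summing over the $N_m$ choices of $u$ and using Lemma \ref{lem:moments}, we obtain
\[
|\Delta_n|\le Cd^{-L/2}E[N_mT_m]\le Cd^{-L/2}\tau_m^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
We may assume that $d$ is large, since the left side is always at most $C\tau_n$. By \eqref{eq:w} and the intermediate value theorem, there is $\lambda_*=w_1+O(1/d)$ with $\sum_{\ell=1}^Lw_\ell\lambda_*^{-\ell}=1$. We can then factor
\[
1-\sum_{\ell=1}^Lw_\ell x^\ell=(1-\lambda_*x)\Big(1-\sum_{j=1}^{L-1}e_jx^j\Big),\qquad e_j=-\sum_{\ell=j+1}^Lw_\ell\lambda_*^{j-\ell}=O(1/d).
\]
So the differences $y_n=\chi_n-\lambda_*\chi_{n-1}$ satisfy
\[
y_n=\sum_{j=1}^{L-1}e_jy_{n-j}+\Delta_n\qquad\text{for }n\ge2L,
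\]
and $|y_n|\le C$ for $1\le n<2L$. Induction on $n$ gives
\[
|y_n|\le2\max_{2L\le j\le n}|\Delta_j|+C(C/d)^{\lfloor n/L\rfloor-1}.
\]
By Lemma \ref{lem:rec}, it follows that $|y_{n+1}|\le Cd^{-L/2}\tau_n^3$ for $n\ge K$. Since $\tau_K\le C$ and $\chi_K\ge p_0^K$, the case $n=K$ shows that $|\lambda-\lambda_*|\le Cd^{-L/2}$. We may therefore replace $\lambda_*$ by $\lambda$.
\end{proof}

\section{Probes}

We next show that a large first moment, at a scale where frogs rarely get in each other's way, implies survival. The argument is a dynamic block construction, as in \cite{GM}. Throughout this section $d\ge3$.

A \emph{probe} is a rule for exploring $\FM(d,p)$ from its initial frog. At each stage it picks one of the living frogs found so far and reveals the next step of that frog. If the frog lands on a site that the probe has not visited, the probe \emph{examines} the site, that is, it reveals the number of frogs there. After finitely many stages the probe stops. It \emph{outputs} some of the living frogs that it has found and removes the rest. Let $Y$ be the number of outputs.

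We say that the probe has \emph{type} $(R,\rho,G,H)$ if it always examines at most $H$ sites, finds frogs at no more than $G$ of them, has $Y\le G$, and only visits sites with $\|\phi(x)\|_\infty\le\rho R$.

\begin{lemma}\label{lem:probe}
There are absolute constants $C_*,c_*>0$ with the following property. Suppose that $R\ge R_0$ is an integer, that $1\le\rho\le G$ and $H\ge1$, and that some probe of type $(R,\rho,G,H)$ satisfies
\[
EY\ge C_*\rho^2p^{-R^2}\qquad\text{and}\qquad G^7H\,h_{R^2}\le c_* .
\]
Then $\FM(d,p)$ survives with positive probability.
\end{lemma}

\begin{proof}
The set of frogs that ever wake does not depend on the order in which frogs move. It suffices to find infinitely many of them.

Let $Q=[0,R)^2\cap\Z^2$. The images of the outputs under $\phi$ lie in at most $16\rho^2$ of the boxes $Q+Rz$ with $z\in\Z^2$. So there is $z_0$ such that $Q+Rz_0$ receives at least $EY/(16\rho^2)$ of them on average. Choose a nonzero $z\in\{z_0,z_0+(1,0)\}$, and let $z^\perp$ be its rotation by a right angle. This rotation lifts through $\phi$ to a symmetry of $\Z^d$, which we use to define a rotated probe. To each \emph{cell} $i=(i_1,i_2)\in\Z_+^2$ attach the box
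\[
Q_i=Q+R(i_1z+i_2z^\perp).
\]
A \emph{seed} for $i$ is a living frog in $\phi^{-1}(Q_i)$ whose future has not been revealed.

A \emph{trial} from a seed goes as follows. The seed first takes $R^2$ steps without examining any site. If it is still alive and its displacement under $\phi$ lies in $[-2R,2R]^2$, it then runs the probe from its new position. We count the outputs in $\phi^{-1}(Q_{i+(1,0)})$. Trials aimed at $i+(0,1)$ are defined in the same way with the rotated probe.

The probe may try to examine the origin, or a site that has been examined before. In that case we give it an independent \emph{dummy} copy of $\eta$ instead. A nonzero dummy is called a \emph{collision}. With this convention, each probe has its original law and is independent of the past and of the walk that precedes it. If there is no collision, all frogs in the trial are real and are woken in $\FM(d,p)$.

Consider an output whose displacement in the probe lies in $Q+Rz_0$ under $\phi$. It is counted if the preliminary walk survives and its displacement under $\phi$ falls in a certain translate of $Q$ inside $[-2R,2R]^2$. By Lemma \ref{lem:walk}(iii), the mean count of a trial is thus at least $c_0p^{R^2}EY/(16\rho^2)$. This is at least $4$ if $C_*=64/c_0$. The same holds for the rotated probe.

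Let $M=\lceil100G^2\rceil$. To \emph{test} a cell that has $2M$ seeds, run $M$ trials toward each of its two successors. The cell is \emph{open} if there is no collision and each group of trials has total count at least $2M$. An open cell supplies $2M$ seeds to each successor.

With positive probability, the initial frog visits $2M$ prescribed sites of $\phi^{-1}(Q)$, each containing a frog. We examine only these sites and obtain the seeds for $(0,0)$. We test this cell, and then, in order of $i_1+i_2$, test once each cell that has an open predecessor.

Condition on everything before a given test. The counts of its trials are independent and lie in $[0,G]$. By Chebyshev's inequality, each group falls short with probability at most $G^2/(4M)\le1/400$.

The sites examined in the test of a cell project to within distance $4\rho R$ of the corner of its box. So only $C\rho^2$ tests can examine sites in this region. At the start of any trial, the region therefore contains at most $C\rho^2MH$ sites that would receive a dummy. The probe finds frogs at no more than $G$ sites. Since it is independent of the preliminary walk, each of these coincides with a given site with probability at most $h_{R^2}$. The probability of a collision in the test is at most
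\[
2M\cdot G\cdot C\rho^2MH\cdot h_{R^2}\le CG^7Hh_{R^2}.
\]
These constants are absolute, so this is at most $1/200$ for a suitable $c_*$.

Each tested cell is therefore open with conditional probability at least $0.99$. The open cells dominate the cluster of the origin in oriented site percolation on $\Z_+^2$ with that parameter. The critical value of this percolation is at most $3/4$ \cite{Liggett}. Hence, with positive probability, infinitely many cells are open and infinitely many frogs wake.
\end{proof}

\section{Proof of Proposition \ref{prop:high}}

Fix $k\ge1$. Take $L=20k+32$, and let $K$ and $\lambda$ be as in Proposition \ref{prop:rec}. The retained particles of generation $K$ make $p\chi_K$ jumps on average. Let $\kappa\,p\chi_K$ be the expected number of these that are not fresh. Each fresh jump wakes $\mu$ frogs on average, so
\begin{equation}\label{eq:lambda}
\lambda=p(1+\mu-\mu\kappa).
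\end{equation}

\begin{lemma}\label{lem:kappa}
For $p\in[p_0,1]$ we have $\kappa=\sum_{j=1}^k\kappa_j(p)d^{-j}+O(d^{-k-1})$. The functions $\kappa_j$ are smooth, do not depend on $d$, and have derivatives of each order bounded uniformly in $\eta$. Moreover,
\[
\kappa_1(p)=\frac12+\frac{p\,E[\eta(\eta+1)]}{4(1+\mu)} .
\]
\end{lemma}

\begin{proof}
Write $\eps=1/d$. Condition on the shape of the free tree for $p=1$ up to generation $K+1$, and let $N$ be its number of jumps. The free tree for general $p$ is obtained by allowing each jump with probability $p$.

Let $\Phi$ be either $N_K$ or the number of jumps by retained particles of generation $K$ that are not fresh. Then $0\le\Phi\le N$. Its value is determined by which jumps are allowed, by their signs, and by the partition of the jumps according to their axes. A given partition with $N-i$ blocks has probability
\[
\eps^i\prod_{j<N-i}(1-j\eps),
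\]
and there are at most $\binom N2^i/i!$ such partitions.

Hence the conditional mean of $\Phi$ is a polynomial in $\eps$ whose coefficients are bounded in absolute value by those of $N\exp(N^2\eps)$. These coefficients are polynomials in $p$, and each derivative in $p$ multiplies the bound by at most $2N$. The remainder after the $\eps^k$ term is at most $CN(N^2\eps)^{k+1}$. For $N^2\eps\le1$ this follows from the series, and otherwise it follows from $\Phi\le N$. All moments of $N$ are bounded, so $E\Phi$ has an expansion with smooth coefficients and error $O(\eps^{k+1})$.

If no axis is repeated, all jumps are fresh. So the constant term of $p\chi_K$ is $p^{K+1}(1+\mu)^K\ge c$, and that of $\kappa\,p\chi_K$ is zero. Dividing the two expansions gives the one for $\kappa$.

To compute $\kappa_1$ we may assume that exactly one pair of jumps shares an axis. Two sites in the tree can then coincide only if the path between them consists of that pair. So a jump from generation $K$ fails to be fresh in one of two ways. It may reverse the jump that created its particle, or it may repeat the jump of an earlier sibling. For a given pair, either has probability $\eps/2$. The free tree has on average $p^{K+1}(1+\mu)^K$ pairs of the first kind, and
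\[
p^K(1+\mu)^{K-1}\cdot p^2\,E\tbinom{1+\eta}2
\]
pairs of the second kind. This gives $\kappa_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Let $\tilde\kappa(p,\eps)=\sum_{j=1}^k\kappa_j(p)\eps^j$. For $0\le\eps\le c$, the function $p(1+\mu-\mu\tilde\kappa)$ has derivative at least $1/2$ on $[p_0,1]$. It is less than $1$ at $p_0$ and greater than $1$ at $1$. So it equals $1$ at a unique point $\pi(\eps)$. By the implicit function theorem, $\pi$ is smooth and its derivatives are bounded uniformly in $\eta$. From
\[
\pi(\eps)=\frac1{1+\mu}+\frac\mu{1+\mu}\,\pi(\eps)\,\tilde\kappa(\pi(\eps),\eps)
\]
we see that $\pi(0)=a_0$, that $\pi'(0)=a_1$, and that each derivative of $\pi$ is $O(\mu)$.

Put $\delta=d^{-k}$. We will show that for large $d$
\begin{equation}\label{eq:locate}
|p_c(d)-\pi(1/d)|\le\delta .
\end{equation}
By Proposition \ref{prop:rec} and the choice of $L$,
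\begin{equation}\label{eq:step}
|\chi_{n+1}-\lambda\chi_n|\le C\delta/d\qquad\text{whenever }n\ge K\text{ and }\tau_n\le d^{3k+5}.
\end{equation}

First let $p=\pi(1/d)-\delta$. By \eqref{eq:lambda} and Lemma \ref{lem:kappa}, we have $\lambda\le1-\delta/3$. Induction using \eqref{eq:step} gives, for $K\le n\le d^{k+1}$,
\[
\chi_n\le C(1-\delta/3)^{n-K}+C/d .
\]
Along the way $\tau_n\le Cd^{k+1}$, so \eqref{eq:step} remains applicable. At $n=d^{k+1}$ we get $\chi_n<1$, and the process dies out by Lemma \ref{lem:moments}.

Now let $p=\pi(1/d)+\delta$. We may assume that $p\le1$, since otherwise $p_c(d)\le p$ trivially. Here $\lambda\ge1+\delta/3$ and $\chi_K\ge c$. As long as $K\le n\le d^{k+1}$ and $\chi_0,\dots,\chi_n<d^{2k+3}$, estimate \eqref{eq:step} applies and gives $\chi_{n+1}\ge(1+\delta/4)\chi_n$. So there is a first $n\le d^{k+1}$ with $\chi_n\ge d^{2k+3}$. As $\chi_n\le(1+\mu)\chi_{n-1}$, we still have $\tau_n\le d^{3k+5}$.

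Consider the probe that runs $\FM(d,p)$ for $n$ steps and outputs the frogs then awake. It stops with no output if the number of frogs found, or of sites examined, exceeds $d^{9k+16}$. That can happen only if $T_n>d^{9k+16}$. By Lemma \ref{lem:moments},
\[
EY\ge\chi_n-d^{-9k-16}ET_n^2\ge d^{2k+3}-1 .
\]
This probe has type $(R,d^{k+1},2d^{9k+16},2d^{9k+16})$ for every $R\ge1$. Fix an even $R\ge R_0$ with $R^2/2>72k+128$. Then $p^{-R^2}\le C$, and $h_{R^2}\le Cd^{-R^2/2}$ by Lemma \ref{lem:walk}(i). Both conditions of Lemma \ref{lem:probe} hold for large $d$, so the process survives with positive probability. This proves \eqref{eq:locate}.

Taylor's theorem applied to $\pi$ now gives the expansion. Small $d$ is handled by enlarging $C_k$. The coefficients do not depend on $k$, because asymptotic expansions are unique.

Finally, $a_1\ge c\mu$. Taking $k=804$, we find that
\[
p_c(d)-p_c(d+1)\ge c\mu d^{-2}-C\mu d^{-3}-Cd^{-804}.
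\]
This is positive if $d$ is large and $\mu\ge d^{-801}$.
\end{proof}

\section{Proof of Proposition \ref{prop:low}}

We begin with a quantitative form of the familiar fact that $\gamma_d$ increases with $d$.

\begin{lemma}\label{lem:gamma}
There is an absolute constant $c>0$ such that $\gamma_{d+1}-\gamma_d\ge cd^{-2}$ for all $d\ge3$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on $[0,2\pi]$, and let $\psi(u)=\log Ee^{-u(1-\cos U)}$. In continuous time the coordinates of the walk are independent, so
\[
\frac1{\gamma_d}=\int_0^\infty e^{d\,\psi(t/d)}\,dt=\int_0^\infty e^{t\,\Psi(t/d)}\,dt,\qquad \Psi(u)=\frac{\psi(u)}u=\int_0^1\psi'(su)\,ds .
\]
Since $\psi''>0$, we have $\Psi'>0$, and $\Psi'\ge c$ on $[0,1]$. Also $\Psi\ge\psi'(0)=-1$. So replacing $d$ by $d+1$ lowers the integrand everywhere, and lowers it by at least $cd^{-2}$ on $[1,2]$. It remains to note that $\gamma_d\ge\gamma_3>0$.
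\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
We may assume that $\mu$ is small. Write $q=1-p$, and let $\nu(p)$ be the expected number of sites that one frog visits, other than its starting site. By time reversal,
\[
\nu(p)=\sum_{j\ge1}p^jP(S_1,\dots,S_j\ne0).
\]
For $d\ge3$, Lemma \ref{lem:walk}(ii) shows that the probability in this sum is $\gamma_d+O(j^{-1/2})$. Hence $q\nu(p)=\gamma_d+O(\sqrt q)$. Set $\theta=\mu^{1/400}$. Since $\nu(p)\le1/q$, we obtain
\begin{equation}\label{eq:q}
q=\mu\gamma_d+O(\mu\theta)\qquad\text{whenever }d\ge3\text{ and }1\le\mu\nu(p)\le1+\theta .
\end{equation}

Explore the model one whole path at a time, in the order in which frogs are found. The children of a frog are the frogs that it finds on its path. At each site of the path that an earlier frog has visited, other than the starting site, add an independent dummy $\eta$-distributed number of children. This produces a Galton--Watson process $(Z_j)$ with mean $\mu\nu(p)$ that contains all frogs that ever wake. So, in any dimension, $\FM(d,p)$ dies out if $\mu\nu(p)<1$.

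Now let $d\ge3$, and choose $p$ with $\mu\nu(p)=1+\theta$. We will show that the process survives with positive probability. Together with \eqref{eq:q}, this gives the first assertion.

By \eqref{eq:q} we have $c\mu\le q\le\mu$. As $E\eta^2\le B_2\mu$ and lifetimes are geometric, $EZ_1^2\le C$. Let $n$ be the least integer with $(1+\theta)^n\ge\theta^{-6}$, so that $n\le\theta^{-3/2}$. Let $Z=Z_0+\dots+Z_n$. The formula for the variance of a Galton--Watson process gives
\[
EZ^2\le Cn^3\theta^{-12}\le\theta^{-17}.
\]

Put $R=\lfloor\mu^{-1/2}\rfloor$. Our probe carries out the exploration above, without dummies, through generations $0,\dots,n-1$, and it outputs generation $n$. It stops with no output as soon as
\begin{enumerate}[(a)]
\item more than $\theta^{-20}$ frogs have been found, or
\item some frog has made more than $1/(\theta\mu)$ jumps, or its displacement under $\phi$ exceeds $R/\theta$ in the maximum norm.
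\end{enumerate}
This probe has type $(R,\rho,G,H)$ with
\[
\rho=2\theta^{-5/2},\qquad G=2\theta^{-20},\qquad H=2\theta^{-21}/\mu .
\]

Let $\mathcal E$ be the event that the probe stops because of (b), or that a nonzero dummy appears before it stops. By the geometric tail and Azuma's inequality, a given frog triggers (b) with probability at most $Ce^{-c/\theta}$. When a frog starts to move, at most $H+1$ sites have been visited. By Lemma \ref{lem:walk}(ii), the probability that it meets a nonzero dummy is at most
\[
\mu\sum_{j\ge1}\min\{1,CHj^{-3/2}\}\le C\mu H^{2/3}\le C\theta^{119}.
\]
At most $\theta^{-20}$ frogs move, so $P(\mathcal E)\le C\theta^{99}$. If $Z\le\theta^{-20}$ and $\mathcal E$ does not occur, then $Y=Z_n$. Therefore
\[
EY\ge EZ_n-\theta^{20}EZ^2-\theta^{-20}P(\mathcal E)\ge\theta^{-6}-1 .
\]
On the other hand,
\[
\rho^2p^{-R^2}\le C\theta^{-5}\qquad\text{and}\qquad G^7Hh_{R^2}\le C\theta^{-161}\mu^{1/2}=C\theta^{39}.
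\]
So Lemma \ref{lem:probe} applies for small $\mu$, and the first assertion is proved.

For $d\ge3$, that assertion and Lemma \ref{lem:gamma} give
\[
p_c(d)-p_c(d+1)\ge\mu\big(cd^{-2}-C\mu^{1/400}\big).
\]
This is positive when $\mu$ is at most a small multiple of $d^{-800}$.

For $d=2$, recurrence implies that $q\nu(p)\to0$ as $q\to0$. If $\mu$ is small and $q=\mu\gamma_3/2$, then $\mu\nu(p)<1$. Hence $1-p_c(2)\le\mu\gamma_3/2<1-p_c(3)$.

For $d=1$, the results of \cite{AMP} quoted in the introduction give $p_c(1)=1>p_c(2)$.
\end{proof}

\begin{remark}
In the range not covered by Theorem \ref{thm:main}, the grouping argument of \cite{BFJJT} still yields $p_c(kd)\le p_c(d)$ for all $k$, $d$ and $\eta$. Map $\Z^{kd}$ onto $\Z^d$ by adding the coordinates in groups of $k$. Wake the frogs at a site only if it is the first visited site of its fiber. The image of this subprocess is exactly $\FM(d,p)$. We do not know how to compare consecutive small dimensions, such as $3$ and $4$ with one frog per site.
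\end{remark}

\end{document}
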